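\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\def\codim{\mathrm{codim}\,}
\def\ev{\mathrm{ev}}
\def\Int{\mathrm{int}\,}
\def\R{{\mathbb R}}
\def\C{{\mathbb C}}
\def\Q{{\mathbb Q}}
\def\Z{{\mathbb Z}}
\def\CC{{\mathcal C}}
\def\M{{\mathcal M}}
\def\U{{\mathcal U}}
\def\wt{\widetilde}

\begin{document}

\begin{center}
{\Large Survival of Massey products under symplectic blow-ups}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\vskip7mm

\begin{center}
{\bf \S 1. Introduction}
\end{center}

In this paper we take up a problem of Babenko and Taimanov \cite{BT}: which higher Massey products of a symplectic manifold withstand symplectic blow-ups? We give criteria which restrict neither the order of the product nor the codimension of the centres.

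Unless stated otherwise, manifolds are closed, connected and oriented. We write $\pi:\wt X\to X$ for the blow-up of a symplectic manifold $(X,\omega)$ along a symplectic submanifold $Y$, which may be disconnected \cite{Gr,McD}. A finite composition of such maps is an {\it iterated blow-up}.

K\"ahler manifolds are formal \cite{DGMS}, so their higher Massey products are trivial, that is, contain zero. This fails for simply connected symplectic manifolds, and the first counterexamples were blow-ups of projective spaces \cite{BT0}. In \cite{BT} the behaviour of products under a blow-up was divided into two questions:

1) {\it Survival.} When does a product in $X$ keep its nontriviality, or its irreducibility, in $\wt X$?

2) {\it Inheritance.} When does a product in $Y$ give a nontrivial product in $\wt X$?

The survival theorem of \cite{BT} concerns a generalized Massey product $u\in H^k(X)$ which is irreducible, meaning $u\notin H^+\cdot H^+$. It says that $\pi^*u$ is irreducible if $X$ is simply connected and $\codim Y>k$. The same inequality preserves nontriviality \cite[Remark 5.2]{MS}. Cavalcanti \cite{Ca} proved that nontrivial triple products survive in any codimension, and Taylor \cite{Ta} extended this to all maps of nonzero degree. Milivojevi\'c, Stelzig and Zoller showed that such maps preserve nonformality \cite{MSZ1} but can kill a quadruple product \cite{MSZ2}. As far as we know, it was not known whether a symplectic blow-up can kill a nontrivial product.

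The paper has an algebraic part (\S 2) and a geometric part (\S 3). Its main results are the following. The first replaces the inequality of \cite{BT} by a necessary and sufficient condition.

\smallskip

{\bf Theorem A} {\it Let $i:Y\to X$ be a symplectic embedding of codimension $2m\geq4$ with normal bundle $\nu$, and let $u\in H^k(X)$ be a generalized Massey product. The product $\pi^*u$ is reducible if and only if there is $y\in H^{k-2m}(Y)$ with
$$
u-i_!y\in H^+(X)\cdot H^+(X),\qquad c_{m-1}(\nu)\,y\in i^*H^+(X)\cdot H^*(Y).
$$}

Now consider nontriviality. The triviality of a matrix product $\langle S_1,\dots,S_n\rangle$ is expressed by a system of equations, which is nonlinear for $n\geq4$. Adjoin to the algebra of forms on $X$ free variables satisfying this system. We call the product {\it persistent} if the volume form becomes exact (see \S 2.2). This is a linear condition.

\smallskip

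{\bf Theorem B} {\it Let $X$ be a symplectic manifold, $\dim X\geq8$. For a matrix Massey product of rational classes of degrees at least $2$ the following are equivalent:

$1)$ it is nontrivial in every iterated blow-up of $X$;

$2)$ its pullback by every map $M\to X$ of nonzero degree is nontrivial;

$3)$ it is persistent.}

\smallskip

Both possibilities occur. For every $n\geq4$ we find a simply connected symplectic manifold with a nontrivial $n$-tuple product which is killed by blow-ups. We also find a quadruple product which no blow-ups can kill.

Theorem B is a case of a general lifting theorem. It says that, above degree two, symplectic blow-ups can do in rational homotopy theory whatever maps of nonzero degree can do.

\smallskip

{\bf Theorem C} {\it Let $Z\to P$ be a fibration of simply connected rational spaces of finite type with $2$-connected fibre. Let $X$ be a symplectic manifold, $\dim X\geq8$, and let $h:X\to P$ be a map. The following are equivalent:

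$1)$ $h\pi$ lifts to $Z$ for some iterated blow-up $\pi:\wt X\to X$;

$2)$ $hf$ lifts to $Z$ for some map $f:M\to X$ of nonzero degree;

$3)$ the volume class of $X$ is nonzero in $H^*(h^*Z,\Q)$.

In $1)$ it suffices to blow up points and submanifolds of codimension $4$.}

\smallskip

For instance, every $2$-connected manifold of dimension $2N\geq8$ is rationally dominated by an iterated blow-up of $\C P^N$. The closest earlier statement is the theorem of Fine and Panov \cite{FP} that every even-dimensional manifold is dominated by some symplectic manifold.

Persistence also governs inheritance. A persistent product has a finite {\it height}, defined in \S 2.2. As in \cite{BT}, a class $S$ on $Y$ gives a class $\wt S$ on $\wt X$ by multiplication with the Thom class of the exceptional divisor.

\smallskip

{\bf Theorem D} {\it Let $Y\subset X$ be a connected symplectic submanifold and $\langle S_1,\dots,S_n\rangle$ a matrix Massey product in $Y$. If it is persistent of height $w$ and $\codim Y\geq2w+2$, then $\langle\wt S_1,\dots,\wt S_n\rangle$ is persistent. If it is not persistent, then neither is $\langle\wt S_1,\dots,\wt S_n\rangle$.}

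\smallskip

For $n=3$ this gives the known bound $\codim Y\geq8$ \cite{BT,RT}. For $n\geq5$ inheritance was proved in \cite{BT} only for classes of degree one.

Our criteria concern a given product. We do not know whether a blow-up can kill all nontrivial matrix products of $X$ without creating new ones.

\begin{center}
{\bf \S 2. Massey products and some constructions with minimal models}
\end{center}

{\bf 2.1. Relative minimal models and traces.}

Algebras are commutative differential graded algebras over $\Q$, and chain maps have degree zero. We use the standard facts of rational homotopy theory \cite{BG,FHT}. A connected Sullivan algebra $B$ of finite type is a model of its realization $|B|$, which is a connected nilpotent rational space. Up to homotopy, maps $X\to|B|$ are the same as homomorphisms from $B$ to the algebra $A_{PL}(X)$ of polynomial forms.

\begin{definition}
An extension $A\subset B$ is admissible if $A$ is a simply connected minimal algebra of finite type and $B=A\otimes\Lambda V$ is a relative minimal Sullivan algebra, with $V=V^{\geq3}$ of finite type. Given a homomorphism $A\to R$, a trace is an $R$-linear chain map $\tau:R\otimes_AB\to R$ with $\tau(1)=1$.
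\end{definition}

Admissible extensions are exactly the models of the fibrations in Theorem C. A multiplicative trace is the same as an extension of $A\to R$ to $B$. The use of module retractions in this context comes from \cite{MSZ1,MSZ2}.

\begin{lemma}\label{trace}
Let $H^*(R)$ satisfy Poincar\'e duality and let $R\subset M$ be a semifree extension of differential $R$-modules. If the volume class of $R$ is nonzero in $H^*(M)$, then there is an $R$-linear chain retraction $M\to R$.
\end{lemma}

{\sl Proof.} Let the volume class have degree $K$. Choose a linear form $\mu$ on $M^K$ which vanishes on coboundaries but not on this class. Then $x\mapsto\mu(x\cdot{-})$ is an $R$-linear chain map from $M$ to $\mathrm{Hom}(R,\Q)$ shifted by $K$. By duality its restriction to $R$ is a quasiisomorphism. Since the extension is semifree, the map lifts through this quasiisomorphism, up to homotopy relative to $R$. The lift is the required retraction.

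\smallskip

{\bf 2.2. Persistent Massey products.}

Let $R$ be a model of a manifold $X$. Let $S_1,\dots,S_n$, $n\geq3$, be multipliable matrices of classes of positive degrees in $H^*(R)$ \cite{May,BT}. Put $\bar a=(-1)^{\deg a}a$.

Let $A$ be freely generated by the entries of closed matrices $x(i,i)$ with the sizes and degrees of $S_i$. Let $B$ be obtained by freely adjoining the entries of matrices $x(i,j)$, $1\leq i<j\leq n$, with
\begin{equation}\label{mc}
d\,x(i,j)=\sum_{r=i}^{j-1}\bar x(i,r)\,x(r+1,j).
\end{equation}
The pair $(1,n)$ is included. Cocycles representing the $S_i$ define a homomorphism $A\to R$. It extends to $B$ if and only if $\langle S_1,\dots,S_n\rangle$ is defined and trivial. If all the classes have degrees at least $2$, then $A\subset B$ is admissible.

Put $\U=R\otimes_AB$. Give {\it length} $0$ to the elements of $R$ and length $j-i+1$ to the entries of $x(i,j)$, $i<j$. The monomials of total length at most $w$ span a subcomplex $\U_w$.

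\begin{definition}
A defined product $\langle S_1,\dots,S_n\rangle$ is persistent if the volume class of $X$ vanishes in $H^*(\U)$. Its height is the least $w$ for which this class vanishes in $H^*(\U_w)$.
\end{definition}

Since $B$ and its length filtration are semifree over $A$, these notions do not depend on the model or on the representatives. They make sense over $\R$ too, and are unchanged by extension of scalars. When $R$ has finite type, persistence is the solvability of a finite linear system.

\begin{lemma}\label{pers}
$a)$ The pullback of a persistent product by a map of nonzero degree is persistent and nontrivial.

$b)$ A nontrivial triple product is persistent, of height at most $3$.
\end{lemma}

{\sl Proof.} a) A volume class pulls back to a volume class, so persistence is preserved. For a trivial product $\U$ retracts onto $R$, so the volume class does not vanish in $H^*(\U)$.

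b) For $n=3$ the equations (\ref{mc}) are linear over $R$, and all their terms lie in $\U_3$. If the volume class were nonzero in $H^*(\U_3)$, the retraction of Lemma \ref{trace} would give a solution in $R$. This proves the lemma.

\smallskip

{\bf 2.3. Attaching a family of cells along the Hopf map.}

Let $A\subset B=A\otimes\Lambda V$ be admissible, with realization $p:Z\to P$. Let $I$ be the kernel of the multiplication $B\otimes_AB\to B$, and put
$$
\Omega=I/I^2,\qquad \delta f=1\otimes f-f\otimes1\in\Omega .
$$
The symmetric algebra of the $B$-module $\Omega$ is $S\Omega=\oplus_rS^r\Omega=B\otimes\Lambda(\delta V)$.

Lowering the degrees of the generators $\delta v$ by two, we obtain an algebra $\CC=B\otimes\Lambda\dot V$, in which we write $\dot f$ for $\delta f$. Since $V=V^{\geq3}$, it is a connected Sullivan algebra of finite type. Put $C=|\CC|$. Let $c_0\in C$ be the base point and $q:C\to P$ the projection. One may think of $C$ as the space of maps from $S^2$ to the fibres of $p$.

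For $s=1,2$ let $M_s=\Lambda(a,b_s)$, $\deg a=2$, $db_s=a^{s+1}$, be the minimal model of $\C P^s$. The homomorphism
$$
B\to\Q\oplus\CC^+[a]/(a^2),\qquad f\mapsto f+a\dot f,
$$
lifts to a homomorphism of $A$-algebras $B\to\Q\oplus(\CC^+\otimes M_1)\subset\CC\otimes M_1$. Its realization is a map $\ev:C\times\C P^1_\Q\to Z$ such that
\begin{equation}\label{ev}
p(\ev(c,z))=q(c),\qquad \ev(c_0,z)\ \mbox{does not depend on } z.
\end{equation}
Put
$$
Z'=Z\cup_{\ev}(C\times\C P^2_\Q).
$$
The maps $p$ and $q$ define $p':Z'\to P$.

\begin{lemma}\label{cell}
There are an admissible extension $A\subset B'$, a homotopy equivalence $Z'\to|B'|$ over $P$, a homomorphism of $A$-algebras $\varphi:B'\to B$, and a chain map $D:S\Omega'\to S\Omega$ such that $D(S^r\Omega')\subset S^{r+1}\Omega$ and
$$
D(xy)=Dx\cdot\varphi y+\varphi x\cdot Dy,\qquad Df=\delta\varphi f\quad(f\in B').
$$
Here $\varphi$ also denotes the induced homomorphism $S\Omega'\to S\Omega$.
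\end{lemma}

{\sl Proof.} By the van Kampen and Mayer--Vietoris theorems, $Z'$ is a simply connected rational space of finite type. The functor $A_{PL}$ turns homotopy pushouts into homotopy pullbacks. Hence the $A$-algebra $A_{PL}(Z')$ is quasiisomorphic to the fibre product
$$
B\times_{\CC[a]/(a^2)}\CC[a]/(a^3).
$$
Let $B'$ be its relative minimal model and $\varphi$ the projection to $B$. The fibre product maps onto $B$ with kernel $a^2\CC$, which lies in degrees at least $4$. So $H^j(A)\to H^j(B')$ is bijective for $j\leq2$ and injective for $j=3$, and $B'$ is admissible.

The second projection has the form $f\mapsto\varphi f+a(\varphi f)^{\displaystyle\cdot}+a^2g(f)$. Take the part of $g(f)$ which is quadratic in $\dot V$ and regard it as an element $Qf\in S^2\Omega$. Then $Q$ is a chain map, $Q(A)=0$, and
\begin{equation}\label{Q}
Q(ff')=Qf\cdot\varphi f'+\varphi f\cdot Qf'+\delta\varphi f\cdot\delta\varphi f'.
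\end{equation}
Let $D$ be the $A$-linear derivation along $\varphi$ with $Dv=\delta\varphi v$ and $D\delta v=2Qv$ for the generators $v$ of $B'$ over $A$. By (\ref{Q}), we have $Df=\delta\varphi f$ and $D\delta f=2Qf$ for all $f\in B'$. Therefore $D$ commutes with $d$. This proves the lemma.

\smallskip

{\bf 2.4. From a trace to a homomorphism.}

Put $B_0=B$ and $B_{i+1}=B_i'$. All the composite homomorphisms $B_j\to B_i$ are denoted by $\varphi$.

\begin{proposition}\label{newton}
Let $A\to R$ be a homomorphism, where $R^0=\Q$ and $R^{>K}=0$ for some $K$. If $B$ has a trace, then some $B_j$ has a multiplicative trace.
\end{proposition}

The operator $D$ plays the role of a connection, as in Kapranov's treatment of the Atiyah class \cite{Ka}. We use it to contract a trace, viewed as a measure on the fibre, to its centre of mass.

\smallskip

{\sl Proof.} We extend scalars from $A$ to $R$ and keep the notation $B_i$, $I_i$, $\Omega_i$. Tensor products are over $R$, and $B_i$ acts on $I_i$ through the left factor.

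{\it Step 1. For all $i$ and $r\geq1$ there are $j\geq i$ and a $\varphi$-linear chain map $\lambda:\Omega_j\to I_i/I_i^{r+1}$ lifting $\varphi:\Omega_j\to\Omega_i$.}

For $r=1$ this is clear, so let $r\geq2$. Adjoin variables $\varepsilon_1,\dots,\varepsilon_r$ of degree zero with $\varepsilon_s^2=0$. The maps $\varphi+\varepsilon_sD$ are multiplicative. Their composition $\Theta$ satisfies
$$
\Theta g=\varphi g+(\varepsilon_1+\dots+\varepsilon_r)\,\delta\varphi g+\dots+\varepsilon_1\cdots\varepsilon_r\,D^rg,\qquad g\in B_{i+r}.
$$
Consider the chain map $E(f\otimes g)=\varphi f\cdot D^rg\in S^r\Omega_i$. It is the coefficient of $\varepsilon_1\cdots\varepsilon_r$ in the homomorphism $f\otimes g\mapsto\varphi f\cdot\Theta g$. Hence
$$
E\Big((f\otimes g)\prod_{s=1}^r(1\otimes g_s-g_s\otimes1)\Big)=r!\,\varphi(fg)\prod_{s=1}^r\delta\varphi g_s .
$$
Compose $E$ with the natural map $S^r\Omega_i\to I_i^r/I_i^{r+1}$. Then $\varphi-E/r!$ vanishes on $I_{i+r}^r$. It gives a $\varphi$-linear chain map
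$$
I_{i+r}/I_{i+r}^r\to I_i/I_i^{r+1},
$$
congruent to $\varphi$ modulo $I_i^2$. Induction on $r$ gives $\lambda$.

{\it Step 2. A derivation attached to a trace.}

Let $\tau$ be a trace on $B_i$. Traces vanish in degrees greater than $K$, so from now on we work modulo such degrees. Since $I_i^{r+1}$ starts in degree $3r+3$, for large $r$ we obtain an $R$-linear chain map
$$
\theta=(1\otimes\tau)\,\lambda\,\delta:B_j\to B_i,\qquad \theta(fg)=\theta f\cdot\varphi g+\varphi f\cdot\theta g .
$$
In each of our algebras put $F^s=R^+B+(B^+)^s$. Modulo $R^+$ the trace is the augmentation, so $(1\otimes\tau)(I_i^2)\subset F^2$. Thus $\theta f\equiv-\varphi f$ modulo $F^2$ for $f\in F^1$. By the Leibniz rule,
\begin{equation}\label{euler}
\theta f\equiv-s\,\varphi f\pmod{F^{s+1}},\qquad f\in F^s .
\end{equation}

{\it Step 3. Correction of the trace.}

Suppose that $\tau$ is multiplicative modulo $J=R^{>l}$. This always holds for $l=0$. Put
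$$
\Delta(f,g)=\tau(fg)-\tau f\cdot\tau g\ \in\ J/R^{>l+1}.
$$
This vanishes if one of the arguments lies in $\Q+R^+B_i$. By degree reasons there is $w$ such that
\begin{equation}\label{w}
\Delta(F^s,F^t)=0\quad\mbox{for all } s,t\geq1 \mbox{ with } s+t>w .
\end{equation}
If $w\geq2$, consider the trace $\tau'=\tau\circ(\varphi+\theta/w)$ on $B_j$. Modulo $J$ the map $\tau\otimes\tau$ vanishes on $I_i$, so $\tau\theta$ takes values in $J$. Hence $\tau'$ is again multiplicative modulo $J$. Since $J^2\subset R^{>l+1}$, its defect is
$$
\Delta'(f,g)=\Delta(\varphi f,\varphi g)+\frac1w\big(\Delta(\theta f,\varphi g)+\Delta(\varphi f,\theta g)\big).
$$
Let $f\in F^s$, $g\in F^t$ and $s+t\geq w$. By (\ref{euler}) and (\ref{w}),
$$
\Delta'(f,g)=\Big(1-\frac{s+t}{w}\Big)\Delta(\varphi f,\varphi g)=0 .
$$
So $\tau'$ satisfies (\ref{w}) with $w-1$ in place of $w$. Repeating this, we reach $w=1$, that is, a trace which is multiplicative modulo $R^{>l+1}$. Induction up to $l=K$ proves the proposition.

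\begin{center}
{\bf \S 3. Higher Massey operations under symplectic blow-ups}
\end{center}

{\bf 3.1. Irreducible products under one blow-up.}

Let $i:Y\to X$ be as in Theorem A. Let $j:E\to\wt X$ be the exceptional divisor, $r:E\to Y$ its projection, and $\zeta=-j^*j_!1$. We recall the cohomology of the blow-up \cite{McD,GP}. The ring $H^*(E)$ is $H^*(Y)[\zeta]$ modulo $\sum_sc_{m-s}(\nu)\zeta^s$. The map
$$
H^k(X)\oplus H^{k-2}(E)\to H^k(\wt X),\qquad(x,w)\mapsto\pi^*x+j_!w,
$$
is onto. Its kernel consists of the pairs $(i_!y,-e\,r^*y)$, where $e=\sum_sc_{m-1-s}(\nu)\zeta^s$. Finally,
$$
\pi^*x\cdot j_!w=j_!(r^*i^*x\cdot w),\qquad j_!w\cdot j_!w'=-j_!(\zeta ww').
$$

{\sl Proof of Theorem A.} By naturality $\pi^*u$ is a generalized Massey product \cite{BT}. Let ${\mathfrak a}\subset H^*(E)$ be the ideal generated by $\zeta$ and $r^*i^*H^+(X)$. The last two formulas give
$$
H^+(\wt X)\cdot H^+(\wt X)=\pi^*\big(H^+(X)\cdot H^+(X)\big)+j_!{\mathfrak a}.
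$$
So $\pi^*u$ is reducible if and only if there is $y$ such that $u-i_!y$ is reducible and $e\,r^*y\in{\mathfrak a}$. Since $c_m(\nu)=i^*i_!1$, we have
$$
H^*(E)/{\mathfrak a}=H^*(Y)/\big(i^*H^+(X)\cdot H^*(Y)\big).
$$
The image of $e\,r^*y$ in this ring is $c_{m-1}(\nu)y$. This proves the theorem.

\smallskip

{\sl Remarks.} 1. An irreducible product therefore survives whenever $H^{k-2m}(Y)=0$. For $k<2m$ this is the theorem of \cite{BT}, without simple connectivity.

2. For even $k=2m\geq4$ the bound $\codim Y>k$ is sharp for every rational $u$. Indeed, as in \cite{Le}, take a complex bundle of rank $m$ whose top Chern class is a nonzero multiple of $u$. By \cite{Au}, after twisting by a sufficiently positive line bundle it has a transverse section with symplectic zero set $Y$. Then a constant $y$ satisfies both conditions of Theorem A.

\smallskip

{\bf 3.2. Symplectic hypersurfaces in manifolds with concave boundary.}

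In \S\S 3.2 and 3.3 the letter $\Omega$ denotes a symplectic form. Let $(U,\Omega)$ be a compact symplectic manifold with boundary and $J$ a compatible almost complex structure. Let $L$ be a Hermitian line bundle with a connection of curvature $-2\pi i\Omega$.

We call these data {\it concave} if near $\partial U$ there is a unitary frame of $L$ in which
$$
\nabla=d-2\pi i\lambda,\qquad\lambda=-d\rho\circ J,
$$
where $\rho$ has $\partial U$ as a regular level and increases inwards. If the Liouville field of the connection form $\lambda$ points inwards, this can be arranged by the choice of $J$. Write $\lambda=e^t\alpha$ in a collar and put $\rho=e^t$. Then take $J$ {\it cylindrical}: it preserves $\ker\alpha\cap\ker dt$ and sends $\partial_t$ to the Reeb field.

\begin{lemma}\label{don}
For concave data and large $k$ there are sections $s_k$ of $L^k$ with the following properties. On $\partial U$ we have $\mathrm{Re}\,s_k>0$ in the given frame. At the zeros of $s_k$ we have $|\bar\partial s_k|=O(1)$ and $|\nabla s_k|\geq c\sqrt k$, where $c>0$ does not depend on $k$.
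\end{lemma}

Thus $s_k^{-1}(0)$ is a closed submanifold of the interior, and its tangent spaces are $O(k^{-1/2})$-close to complex ones. For large $k$ it is symplectic for any given symplectic form taming $J$.

We use Mohsen's relative form \cite{Mo} of the theorem of Donaldson and Auroux \cite{Do,Au}. Call a sequence of sections $t_k$ of $L^k$ {\it $c$-bounded} if $|\nabla^st_k|$ and $|\nabla^s\bar\partial t_k|$ are at most $ck^{s/2}$ for $s\leq2$.

\smallskip

{\it Let $\Gamma$ be a closed submanifold of a possibly noncompact almost K\"ahler manifold with such a bundle $L$, and let $\epsilon>0$. To any bounded sequence one can add an $\epsilon$-bounded one so that the sum $t_k$ has the following property, for some $\eta>0$ and all large $k$. At each point of $\Gamma$ either $|t_k|\geq\eta$ or $|\nabla t_k|_{T\Gamma}|\geq\eta\sqrt k$. If $\Gamma$ is a hypersurface, $T\Gamma$ may be replaced by $T\Gamma\cap JT\Gamma$.}

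\smallskip

The treatment of the boundary below is modelled on the Giroux--Mohsen construction of open books \cite{Gi}.

\smallskip

{\sl Proof of the lemma.} Add a constant to $\rho$ so that the collar is $\{|\rho|\leq2\epsilon\}$. Put $U_0=U\setminus\{\rho<0\}$, $\Gamma=\{\rho=0\}$ and $\xi=\ker d\rho\cap\ker\lambda$.

First apply Mohsen's theorem in $\Int U\times\C$ to a closed hypersurface of $\Int U\times\R$ containing $U_0\times0$, and restrict the sections to $\Int U\times0$. Then apply it to $\Gamma$, with a perturbation small enough to retain the first estimate. Cut off near $\partial U$ by a fixed function. We obtain a bounded sequence $t_k$ and $\eta\in(0,1)$ such that
\begin{equation}\label{tr}
|t_k|<\eta\quad\mbox{implies}\quad|\nabla t_k|\geq\eta\sqrt k\ \mbox{ on } U_0,\quad|\nabla t_k|_\xi|\geq\eta\sqrt k\ \mbox{ on }\Gamma .
\end{equation}

In the collar the section $e^{-2\pi k\rho}$ is holomorphic, because
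$$
\nabla e^{-2\pi k\rho}=-2\pi k\,e^{-2\pi k\rho}(d\rho+i\lambda).
$$
This derivative vanishes on $\xi$. Let $g_k=\chi e^{-2\pi k\rho}$, where the cut-off function $\chi$ equals $1$ for $\rho\leq\epsilon/2$ and $0$ for $\rho\geq\epsilon$. Put $s_k=t_k+g_k$. Then $\bar\partial s_k=O(1)$, and $\mathrm{Re}\,s_k>0$ on $\partial U$. At a zero of $s_k$ we have $|t_k|=g_k$, and there are three cases.

If $g_k\leq1/k$, then the point lies in $U_0$ and $\nabla g_k=O(1)$. So (\ref{tr}) gives the estimate.

If $1/k\leq g_k\leq\eta/2$, then the point is at distance $O(k^{-1}\log k)$ from $\Gamma$. At the nearest point of $\Gamma$ we have $|t_k|<\eta$. By (\ref{tr}) and the bound on $\nabla^2t_k$, at our point
$$
|\nabla s_k|_\xi|=|\nabla t_k|_\xi|\geq\eta\sqrt k-O(\log k).
$$

If $g_k\geq\eta/2$, then $|\nabla g_k|$ is at least a fixed multiple of $k$, while $\nabla t_k=O(\sqrt k)$. This proves the lemma.

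\smallskip

{\bf 3.3. Construction of the centres.}

We need two $h$-principles.

\smallskip

{\it $($Eliashberg--Murphy {\rm\cite[Theorem 1.1]{EMu}}$)$ Let $W$ be a connected almost symplectic cobordism of dimension at least $6$ between nonempty contact manifolds. Suppose some component of its negative boundary is overtwisted. Then $W$ carries a Liouville form $\lambda$ inducing these contact structures, with $d\lambda$ in the given homotopy class. Its Liouville field points inwards along the negative boundary and outwards along the positive one.}

\smallskip

By \cite{BEM}, every almost contact structure on a closed manifold is homotopic to an overtwisted one. So no contact structure has to be prescribed on one of the negative components.

\smallskip

{\it $($Gromov {\rm\cite[3.4.2]{Gr}}, {\rm\cite[Theorem 12.1.1]{EMi}}$)$ Let an open symplectic manifold be embedded in a symplectic manifold with codimension $2$. Suppose the embedding respects the symplectic classes, and its differential is homotopic through monomorphisms to an isosymplectic one. Then it is isotopic to an isosymplectic embedding.}

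\smallskip

We use this only near a compact core. The next statement shows that symplectic blow-ups can imitate the blow-up of an arbitrary framed submanifold of codimension $4$.

\begin{proposition}\label{centre}
Let $X$ be symplectic, $\dim X=2d+2\geq8$. Let $\Sigma\times D^4\subset X$ be a tubular neighbourhood of a closed, possibly disconnected, submanifold $\Sigma$. Here $D^4=D^2\times D^2$ has coordinates $z_1,z_2$. Let $b\subset\Sigma$ consist of one open ball in each component.

For every large $k$ there are an iterated blow-up $\wt X$ and a map $\pi:\wt X\to X$, homotopic to the blow-down, such that

$1)$ $\pi$ is a homeomorphism over $X\setminus(\Sigma\times\Int D^4)$;

$2)$ the map $[z_1^k:z_2]$ on $(\Sigma\setminus b)\times\partial D^4$ extends to a continuous map
$$
\pi^{-1}\big((\Sigma\setminus b)\times D^4\big)\to\C P^1 .
$$
The centres are finitely many points, followed by a submanifold of codimension $4$.
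\end{proposition}

{\sl Proof.} The components of $\Sigma$ are treated simultaneously and in the same way, so let $\Sigma$ be connected. Fix a closed ball $b'\subset b$.

{\it Step 1. Two Liouville cobordisms.}

Let $W_1=\Sigma\times D^2=\{z_2=0\}$, cooriented by $z_2$. An almost complex structure compatible with $\omega$ sends $\partial/\partial\,\mathrm{Re}\,z_2$ to a complementary vector field. Up to homotopy this field is a section of an $S^{2d}$-bundle over $W_1\simeq\Sigma$. As $\dim\Sigma=2d-2$, it is homotopic to $\partial/\partial\,\mathrm{Im}\,z_2$. So on $TX|_{W_1}$ the form $\omega$ is homotopic, through nondegenerate forms, to the sum of a form $\eta_1$ on $TW_1$ and the normal area form.

Let $W_1^\circ$ be $W_1$ without a small open ball lying in $\Int b'\times\{0<|z_1|<1/2\}$. It deformation retracts onto the union of $\Sigma\times0$, the inner sphere and an arc. Hence it has an almost symplectic structure which equals $\eta_1$ along $\Sigma\times0$ and has the standard contact sphere as positive boundary. Take $\partial W_1$ as the overtwisted negative boundary. We obtain a Liouville form $\lambda_1$ on $W_1^\circ$.

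Let $T=\R^d/\Z^d$ and $W_2=T\times D^d\subset T^*T$. Remove a small ball off the zero section to get $W_2^\circ$. Remove also a neighbourhood of the zero section, and regard its boundary, with the canonical contact structure, as one more negative component. Apply the Eliashberg--Murphy theorem as before, and glue a neighbourhood of the zero section back. We obtain a Liouville form $\lambda_2$ on $W_2^\circ$ which is canonical near $T$.

In both cases the inner sphere, with its contact form, bounds a star-shaped domain $\Delta_i\subset\C^d$. So $(W_i^\circ,c\,d\lambda_i)$ can be glued into a symplectic manifold in place of a copy of $\sqrt c\,\Delta_i$, as in \cite{EMu}. Smoothly this is the connected sum with $W_i$.

{\it Step 2. A concave manifold and a hypersurface in it.}

Glue $W_2^\circ$, with a small $c$, into the affine part of $\C P^d$, whose lines have area $1$. Pass to the covering corresponding to $N\Z^d\subset\Z^d$. It is diffeomorphic to $W_2\,\#\,N^d\,\C P^d$, and it contains a neighbourhood of fixed radius of the zero section of $T^*(\R^d/N\Z^d)$. So it contains, off the zero section, a standard ball of capacity $c_1N$, with $c_1>0$ independent of $N$.

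Let $\sigma$ be a closed form on $W_1$ which is cohomologous to $\omega|_{W_1}$ and vanishes near the removed ball. Choose $J_1$ compatible with $d\lambda_1$ and cylindrical near $\partial W_1$. Fix $c_2$ so large that $c_2\,d\lambda_1+t\sigma$ tames $J_1$ for all $t\in[0,1]$. Let
$$
\beta=\frac1{2\pi}f(|z_1|)\,d\arg z_1,
$$
where $f=0$ on $[0,1/2]$ and $f=1$ near $1$.

For small $\delta>0$ give $W_1^\circ$ the Liouville form $c_2\delta^{-1}\lambda_1+\beta$. It can be glued into the ball above for some
\begin{equation}\label{N}
N=O(\delta^{-1}).
\end{equation}
The result is a symplectic manifold $(U,\Omega)$ with
$$
U=W_1\,\#\,W_2\,\#\,N^d\,\C P^d .
$$
Extend $\sigma$ to $U$ by zero. As $\delta\to0$, the form $\delta\Omega$ tends to $c_2\,d\lambda_1$ on $W_1^\circ$. So for small $\delta$ there is an $\Omega$-compatible $J$, cylindrical near $\partial U$, which is tamed by all the forms $\delta\Omega+t\sigma$. Put $\Omega'=\delta\Omega+\sigma$.

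Take the hyperplane bundles on the projective pieces. On the other pieces take trivial bundles with the Liouville forms as connection forms. The gluing collars are simply connected, so these fit into a bundle $L$ of curvature $-2\pi i\Omega$. Near $\partial W_1$ the frame $z_1/|z_1|$ removes $\beta$ from the connection form. So the data are concave.

By Lemma \ref{don}, $Y=s_k^{-1}(0)$ is a closed symplectic submanifold of $(U,\Omega')$ for large $k$. On $W_1^\circ$ we view $s_k$ as a function, using the global trivialization. Then
\begin{equation}\label{bd}
\mathrm{Re}\,(s_k/z_1^k)>0\quad\mbox{for }|z_1|=1 .
\end{equation}

{\it Step 3. The embedding.}

Fix a Darboux ball in the interior of $b'\times D^4$, disjoint from $W_1$. Embed $W_2$ in it as a neighbourhood of a Lagrangian torus in a symplectic $2d$-disc. The rest of the ball contains at least $c_3\delta^{-d-1}$ disjoint standard balls of capacity $2\delta$, for some $c_3>0$. By (\ref{N}) this exceeds $N^d$ for small $\delta$. We fix such a $\delta$ before choosing $k$.

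Blow up the centres of $N^d$ of these balls, so that the lines in the exceptional divisors $\C P^d$ have area $\delta$. Call the result $(X_1,\omega_1)$. Join $W_1$, $W_2$ and the divisors by tubes lying over the interior of $b'\times D^4$. This embeds $U$ in $X_1$, and over $\Sigma\setminus b'$ the image is $\{z_2=0\}$.

Up to homotopy, $U$ is the wedge of $\Sigma$, a torus, $N^d$ copies of $\C P^{d-1}$ and a sphere $S^{2d-1}$. On each summand other than the sphere, the construction gives two facts. The forms $\Omega'$ and $\omega_1$ are cohomologous. The sum of $\Omega'$ and a normal area form is homotopic to $\omega_1$ through nondegenerate forms on $TX_1$. These homotopies fit together because $SO(2d+2)/U(d+1)$ is simply connected.

Since $\dim Y=2d-2$, the inclusion $Y\to U$ deforms into the wedge of these summands. So an open tubular neighbourhood of $Y$ in $(U,\Omega')$ satisfies the hypotheses of Gromov's theorem. Thus an ambient isotopy of $X_1$ makes both $Y$ and a neighbourhood of $Y$ in $U$ symplectic.

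{\it Step 4. The blow-up.}

Let $\wt X$ be the symplectic blow-up of $X_1$ along the image of $Y$. The symplectic normal bundle of the centre is the sum of two oriented plane bundles, $\nu(Y\subset U)$ and $\nu(U\subset X_1)$. This determines its complex structure up to homotopy. Undoing the isotopy, we identify $\wt X$ with the smooth blow-up of $X_1$ along $Y$ for this complex structure. Let $\pi$ be the resulting projection to $X$. It satisfies 1).

Over $\Sigma\setminus b'$ the submanifold $Y$ is cut out transversally by $s_k=z_2=0$. Choose its tubular neighbourhood so that $s_k$ and $z_2$ are the complex fibre coordinates over $\Sigma\setminus b$. Then $[s_k:z_2]$ is continuous on $\pi^{-1}((\Sigma\setminus b)\times D^4)$. By (\ref{bd}), linear interpolation deforms its restriction to $(\Sigma\setminus b)\times\partial D^4$ into $[z_1^k:z_2]$. The homotopy extension property gives 2). This proves the proposition.

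\smallskip

{\bf 3.4. Survival under iterated blow-ups.}

In this subsection we prove Theorems B and C. We first record two consequences of Theorem C.

\begin{corollary}
Let $X$ be a simply connected symplectic manifold, $\dim X\geq8$. Let $f:M\to X$ have nonzero degree, with $M$ simply connected and $b_2(M)=b_2(X)$. Then some iterated blow-up $\wt X\to X$ factors through $f$ after rationalization.
\end{corollary}

Indeed, $f^*$ is injective on rational cohomology and bijective in degree $2$. So $M_\Q\to X_\Q$ has $2$-connected homotopy fibre, and condition 2) of Theorem C holds.

\begin{corollary}\label{dom}
Let $X$ be symplectic, $\dim X\geq8$, and let $V$ be a $2$-connected manifold of the same dimension. Then some iterated blow-up of $X$ has a map of nonzero degree to $V_\Q$.
\end{corollary}

Here we take for $P$ the rational sphere of the same dimension, map $X$ and $V$ to it with degree one, and use $M=X\#V$.

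The link between \S 2 and \S 3.3 is the following lemma, in the notation of \S 2.3.

\begin{lemma}\label{descent}
Let $X$ be symplectic, $\dim X\geq8$. For any map $F:X\to Z'$ there are an iterated blow-up $\pi:\wt X\to X$ and a map $\wt F:\wt X\to Z$ with $p\wt F\simeq p'F\pi$.
\end{lemma}

{\sl Proof.} The pair $(\C P^2_\Q,\C P^1_\Q)$ is the telescope of the maps of $(\C P^2,\C P^1)$ which raise the coordinates to powers. Since $X$ is compact, $F$ factors up to homotopy through $Z\cup(C\times D^4)$. The attaching map is
$$
(c,z)\mapsto\ev(c,\gamma[z_1:z_2]),\qquad z\in\partial D^4,
$$
for some $\gamma:\C P^1\to\C P^1_\Q$.

Make the $D^4$-component of $F$ transverse to $0$ and apply the Pontryagin--Thom construction. After a homotopy there is a tube $\Sigma\times D^4\subset X$, with $\Sigma$ closed, on which $F(y,z)=(c(y),z)$. The rest of $X$ is mapped to $Z$. Since $C$ is connected, we may assume that $c=c_0$ on a union $b$ of balls, one in each component of $\Sigma$.

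Apply Proposition \ref{centre} with $k=l^2$, and choose $\gamma'$ with $l\gamma'=\gamma$ in $\pi_2(\C P^1_\Q)$. Composition with the Hopf map is quadratic. Hence $\gamma'[z_1^k:z_2]$ and $\gamma[z_1:z_2]$ are homotopic on $\partial D^4$. So $\gamma[z_1:z_2]$ extends to a map
$$
\kappa:\pi^{-1}\big((\Sigma\setminus b)\times D^4\big)\to\C P^1_\Q .
$$
Outside the tube put $\wt F=F\pi$. If $\pi(x)=(y,z)$ lies in the tube, put
$$
\wt F(x)=\ev(c(y),\kappa(x)).
$$
By (\ref{ev}), this does not depend on $\kappa(x)$ when $c(y)=c_0$. So it extends continuously over $b$. Also by (\ref{ev}), $p\wt F=p'F\pi$. This proves the lemma.

\begin{proposition}\label{main}
Let $A\subset B$ be admissible. Let $X$ be symplectic, $\dim X\geq8$, with minimal model $\M$, and let $h:X\to|A|$ be given by a homomorphism $A\to\M$. If the volume class is nonzero in $H^*(\M\otimes_AB)$, then $h\pi$ lifts to $|B|$, up to homotopy, for some iterated blow-up $\pi$.
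\end{proposition}

{\sl Proof.} Lemma \ref{trace} gives a trace with values in $\M$, and hence one with values in $R=\M/\M^{>\dim X}$. By Proposition \ref{newton}, $A\to R$ extends to some $B_j$. Polynomial forms on a triangulation of $X$ vanish above degree $\dim X$, so $\M\to A_{PL}(X)$ factors through $R$. Thus $h$ lifts to $|B_j|$. By Lemmas \ref{cell} and \ref{descent}, after an iterated blow-up it lifts to $|B_{j-1}|$. After $j$ such steps we reach $|B|$. This proves the proposition.

\smallskip

{\sl Proof of Theorem C.} A blow-down has degree one, so 1) implies 2). If $hf$ lifts, then $f$ factors through $h^*Z$, which gives 3). Assume 3), and let $A\subset B$ model the fibration. There is a homomorphism of $\M$-algebras $\M\otimes_AB\to A_{PL}(h^*Z)$. So Proposition \ref{main} applies and gives 1). The centres are those of Proposition \ref{centre}.

\smallskip

{\sl Proof of Theorem B.} By Lemma \ref{pers}, 3) implies 2), and clearly 2) implies 1). If the product is not persistent, apply Proposition \ref{main} to the extension of \S 2.2. We obtain a homomorphism $B\to A_{PL}(\wt X)$ which sends $x(i,i)$ to a representative of $\pi^*S_i$. So the product is trivial in $\wt X$. This proves the theorem.

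\smallskip

{\sl Remark.} The hypothesis on $\pi_2$ in Theorem C cannot be dropped if the blow-ups are required to be small. Consider the quadratic form $\int u^2\omega^{d-1}$ on $H^2$ of an iterated blow-up of $\C P^{d+1}$. Blowing up a point adds a negative square to it, and so does a sufficiently small blow-up along a connected centre. So the form is nondegenerate with one positive square, and it has no isotropic plane. Hence Corollary \ref{dom} fails for such blow-ups when $V$ is the connected sum of two copies of $S^2\times S^{2d}$.

\smallskip

{\bf 3.5. Inheritance of persistent products.}

If all the classes have degrees at least $2$, each entry of $x(i,j)$ has degree greater than its length. The height is then at most $\dim Y-2$, and Theorem D gives

\begin{corollary}
Let the entries of $S_1,\dots,S_n$ have degrees at least $2$, and let $\codim Y\geq2\dim Y-2$. A product $\langle S_1,\dots,S_n\rangle$ in $Y$ is persistent if and only if $\langle\wt S_1,\dots,\wt S_n\rangle$ is.
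\end{corollary}

{\sl Proof of Theorem D.} We use smooth forms. Let $2m=\codim Y$, and let $r:\wt V\to Y$ be the projection of a tubular neighbourhood of the exceptional divisor. Let $\alpha$ be a Thom form of the divisor with compact support in $\wt V$. The integral of $\alpha^m$ over a fibre of $r$ is $\pm1$. If $X(i,j)$ is a defining system in $Y$, then $\alpha^{j-i+1}r^*X(i,j)$ is one for the classes $\wt S_i$, as observed in \cite{BT}.

Let $\U$ and $\wt\U$ be the algebras of the two products, formed with these representatives. Denote by $x^I$ and $\wt x^I$ corresponding monomials in the adjoined generators, and by $|I|$ their length. The formula
$$
\beta\,x^I\mapsto\alpha^{m-|I|}\,r^*\beta\;\wt x^I
$$
defines a map $\U_{m-1}\to\wt\U$, since the exponent of $\alpha$ is positive. It commutes with $d$: each factor $x(i,i)$ in (\ref{mc}) lowers the length by one, and $\wt x(i,i)=\alpha\,r^*x(i,i)$. It sends a volume form of $Y$ to a form of top degree with nonzero integral. This proves the first assertion.

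Suppose that the product in $Y$ is not persistent. Then $\int_Y$ extends to a linear form $\mu$ on $\U$ vanishing on coboundaries. With $r_!$ denoting integration along the fibres, put
$$
\wt\mu(\beta)=\int_{\wt X}\beta,\qquad\wt\mu(\beta\,\wt x^I)=\mu\big(r_!(\beta\alpha^{|I|})\,x^I\big)\quad\mbox{for }|I|>0 .
$$
For forms compactly supported in $\wt V$ the second formula also holds with $|I|=0$. Hence, for $|I|>0$,
$$
\wt\mu\big(d(\beta\,\wt x^I)\big)=\mu\big(d(r_!(\beta\alpha^{|I|})\,x^I)\big)=0 .
$$
Also $\wt\mu(d\beta)=0$ by Stokes' theorem. So the volume form of $\wt X$ is not exact in $\wt\U$. This proves the theorem.

\smallskip

{\sl Examples.}

{\it $1)$ Nontrivial products which are killed by blow-ups.}

Let $n\geq4$, and let $G$ have generators $g_1,\dots,g_n$ and the single relator
$$
\varrho=\big[[g_1,g_2],[g_3,[\dots,g_n]]\big].
$$
Let $Y$ be a symplectic $4$-manifold with fundamental group $G$ \cite{Go}, and let $x_i\in H^1(Y)$ be dual to $g_i$. By Dwyer's theorem \cite{Dw}, the product $\langle x_1,\dots,x_n\rangle$ is trivial if and only if there is a homomorphism from $\pi_1$ to the unipotent upper triangular matrices of size $n+1$ with the $x_i$, up to sign, next to the diagonal. It is defined if and only if there is such a homomorphism modulo the centre. Any such matrices for the $g_i$ send $\varrho$ to a nontrivial central element. So the product is defined and nontrivial.

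The presentation complex of $G$ is aspherical, since $\varrho$ is not a proper power. Map $Y$ to it, inducing the identity of $G$. The preimage of a small generic disc in the $2$-cell is $F\times D^2$, where $F$ is a closed surface. Replace $D^2$ by a torus with a hole. This gives a map $Y'\to Y$ of degree one, and $\pi_1(Y')\to G$ factors through
$$
\langle g_1,\dots,g_n,s,t\mid\varrho=[s,t]\rangle .
$$
This group has the required homomorphism, because every central matrix is a commutator. By Lemma \ref{pers} the product is not persistent. It nevertheless survives all blow-ups of $Y$, as they preserve $\pi_1$. So the restriction on degrees in Theorem B is needed; multiply $Y$ by $\C P^2$ to reach dimension $8$.

Now make the form on $Y$ integral, and embed $Y$ in $\C P^N$ with $N$ large \cite{Ti}. The blow-up is simply connected. By \cite[Theorem B]{BT}, its product $\langle\wt x_1,\dots,\wt x_n\rangle$ is nontrivial. By Theorem D it is not persistent, and by Theorem B further blow-ups make it trivial.

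\smallskip

{\it $2)$ A quadruple product which survives all blow-ups.}

Consider a nilmanifold of the group of unipotent $5\times5$ matrices modulo its centre. Its minimal model is generated by the nine elements $X(i,j)$ of a defining system for $\langle x_1,\dots,x_4\rangle$, where $x_i=X(i,i)$. Let $c$ be the cocycle of this system. Grade the model and $\U$ by $\Z^4$, giving $X(i,j)$ and $x(i,j)$ the multidegree $e_i+\dots+e_j$.

Suppose that the product is not persistent. Then there is a trace $\tau$, which we may take homogeneous. By (\ref{mc}) it sends $x(1,4)$ to $0$ and every other $x(i,j)$ to $X(i,j)$. Let $u,w,v,t$ be the differences $x(i,j)-X(i,j)$ for the pairs $(1,2)$, $(2,3)$, $(3,4)$, $(1,3)$. Applying $\tau$ to $d\,x(1,4)$ and to $d(tv)$, we get
$$
c=\pm\tau(uv),\qquad x_3c=\pm d\,\tau(tv)\pm x_1\tau(wv).
$$
The closed form $\tau(wv)$ is a combination of $X(2,3)X(3,4)$ and $x_3X(2,4)$. Their differentials are linearly independent, so $\tau(wv)=0$. The form $\tau(tv)$ is a multiple of $X(1,3)X(3,4)$. Its differential does not contain the monomial $x_1x_3X(2,4)$, while $x_3c$ does. This contradiction shows that the product is persistent.

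It stays persistent on the product of the nilmanifold with a circle, and on a symplectic manifold $Y$ dominating the latter \cite{FP}. Embed $Y$ in $\C P^N$ as above. By Theorem D, for large $N$ the blow-up is a simply connected symplectic manifold with a persistent quadruple product.

\begin{thebibliography}{99}

\bibitem{Au} D. Auroux, Asymptotically holomorphic families of symplectic submanifolds, Geom. Funct. Anal. 7 (1997), 971--995.

\bibitem{BT0} I. K. Babenko, I. A. Taimanov, On nonformal simply connected symplectic manifolds, arXiv:math/9811167.

\bibitem{BT} I. K. Babenko, I. A. Taimanov, Massey products in symplectic manifolds, Sb. Math. 191 (2000); arXiv:math/9911132.

\bibitem{BEM} M. S. Borman, Y. Eliashberg, E. Murphy, Existence and classification of overtwisted contact structures in all dimensions, Acta Math. 215 (2015), 281--361.

\bibitem{BG} A. K. Bousfield, V. K. A. M. Gugenheim, On PL de Rham theory and rational homotopy type, Mem. Amer. Math. Soc. 179 (1976).

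\bibitem{Ca} G. R. Cavalcanti, The Lefschetz property, formality and blowing up in symplectic geometry, Trans. Amer. Math. Soc. 359 (2007), 333--348.

\bibitem{DGMS} P. Deligne, P. Griffiths, J. Morgan, D. Sullivan, Real homotopy theory of K\"ahler manifolds, Invent. Math. 29 (1975), 245--274.

\bibitem{Do} S. K. Donaldson, Symplectic submanifolds and almost-complex geometry, J. Differential Geom. 44 (1996), 666--705.

\bibitem{Dw} W. G. Dwyer, Homology, Massey products and maps between groups, J. Pure Appl. Algebra 6 (1975), 177--190.

\bibitem{EMi} Y. Eliashberg, N. Mishachev, Introduction to the $h$-principle, Amer. Math. Soc., 2002.

\bibitem{EMu} Y. Eliashberg, E. Murphy, Making cobordisms symplectic, J. Amer. Math. Soc. 36 (2023), 1--29.

\bibitem{FHT} Y. F\'elix, S. Halperin, J.-C. Thomas, Rational homotopy theory, Springer, 2001.

\bibitem{FP} J. Fine, D. Panov, Symplectic domination, Bull. London Math. Soc. 53 (2021); arXiv:1905.05671.

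\bibitem{GP} H. Geiges, F. Pasquotto, A formula for the Chern classes of symplectic blow-ups, J. London Math. Soc. 76 (2007); arXiv:math/0601547.

\bibitem{Gi} E. Giroux, G\'eom\'etrie de contact: de la dimension trois vers les dimensions sup\'erieures, Proc. ICM 2002, vol. II, 405--414.

\bibitem{Go} R. E. Gompf, A new construction of symplectic manifolds, Ann. of Math. 142 (1995), 527--595.

\bibitem{Gr} M. Gromov, Partial differential relations, Springer, 1986.

\bibitem{Ka} M. Kapranov, Rozansky--Witten invariants via Atiyah classes, Compositio Math. 115 (1999), 71--113.

\bibitem{Le} H.-V. L\^e, Realizing homology classes by symplectic submanifolds, arXiv:math/0505562.

\bibitem{May} J. P. May, Matric Massey products, J. Algebra 12 (1969), 533--568.

\bibitem{McD} D. McDuff, Examples of simply-connected symplectic non-K\"ahlerian manifolds, J. Differential Geom. 20 (1984), 267--277.

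\bibitem{MS} A. Milivojevi\'c, J. Stelzig, Bigraded notions of formality and Aeppli--Bott--Chern--Massey products, arXiv:2202.08617.

\bibitem{MSZ1} A. Milivojevi\'c, J. Stelzig, L. Zoller, Formality is preserved under domination, preprint, 2023.

\bibitem{MSZ2} A. Milivojevi\'c, J. Stelzig, L. Zoller, Poincar\'e dualization and Massey products, arXiv:2203.15098.

\bibitem{Mo} J.-P. Mohsen, Transversalit\'e quantitative en g\'eom\'etrie symplectique: sous-vari\'et\'es et hypersurfaces, Ann. Fac. Sci. Toulouse Math. 28 (2019); arXiv:1307.0837.

\bibitem{RT} Yu. Rudyak, A. Tralle, On Thom spaces, Massey products and non-formal symplectic manifolds, arXiv:math/9907035.

\bibitem{Ta} L. R. Taylor, Controlling indeterminacy in Massey triple products, Geom. Dedicata 148 (2010), 371--389.

\bibitem{Ti} D. Tischler, Closed $2$-forms and an embedding theorem for symplectic manifolds, J. Differential Geom. 12 (1977), 229--235.

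\end{thebibliography}

\end{document}
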